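\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Factors of KMS states and temperature]{The factors generated by KMS states\\ as functions of the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
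\subjclass[2020]{Primary 46L55; Secondary 46L36, 37A20, 82B10.}

\begin{abstract}
We determine how the factor generated by the equilibrium state of a C*-dynamical system can depend on the temperature. A family $(M_\beta)_{\beta\neq0}$ of injective factors is generated by the unique KMS$_\beta$ states of a single system if and only if it is continuous in the sense of Effros and Mar\'echal, type I persists under cooling, and type II$_1$ persists under heating. Every such family is realized on every UHF algebra by a classical spin chain with nearest-neighbour interactions. The construction also produces phase transitions with a prescribed factor of type II$_\infty$ or III for each pure phase. As applications, we characterize the partitions of the temperature axis according to type, and we give an explicit criterion for a function with no values of type III$_0$ to be the type function of a system. The necessary conditions hold for all separable unital C*-algebras and are proved in an initial section that is independent of the construction.
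\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

The question of which phase diagrams are compatible with the KMS condition has been studied since Bratteli, Elliott and Herman \cite{BEH} showed that the set of inverse temperatures of a C*-dynamical system can be any closed set. Bratteli, Elliott and Kishimoto \cite{BEK} went on to prescribe the simplices of KMS states. After Kishimoto's work on AF algebras \cite{Ki} and Thomsen's on the CAR algebra \cite{ThCAR}, Elliott and Thomsen \cite{ET} and Elliott, Sato and Thomsen \cite{EST} realized arbitrary bundles of simplices on given simple C*-algebras. These theorems describe the equilibrium states as convex sets. They do not describe the von Neumann algebras that the states generate.

An extremal KMS state generates a factor, whose type has been of interest since the work of Hugenholtz \cite{Hu} and of Araki and Woods \cite{AW}; see \cite[Ch.~10]{ThBook} for a recent account. The type can change with the inverse temperature $\beta$. In the Bost--Connes system it is III$_1$ for $0<\beta\leq1$ and I$_\infty$ for $\beta>1$ \cite{BC}, and a similar transition occurs on $\mathcal O_2$ \cite{ThO2}. Izumi \cite{Iz} computed flows of weights for KMS states of Cuntz--Pimsner algebras and found examples of type III$_0$. Thomsen \cite{ThDis} realized type III$_0$ with any given countable $T$-invariant, at one chosen temperature, by KMS weights on graph algebras. There is also a general law linking different temperatures: a type I factor state can be cooled without changing its factor \cite{CCM,BLT}. As far as we know, however, the inverse problem for factors has remained open. It has not been determined which families of factors can occur along the temperature axis, nor even which sets can be the set of temperatures of type III, and this is so even for systems with a unique KMS state at each temperature.

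In this paper we solve this problem for injective factors and systems with unique KMS states. There are exactly three constraints. Type I persists under cooling, type II$_1$ persists under heating, and the factors can be represented so as to vary continuously in the Effros--Mar\'echal topology \cite{HW1}. Any family obeying these constraints occurs on any given UHF algebra. For instance, there is a time evolution on the CAR algebra whose unique KMS$_\beta$ state is of type III$_1$ for irrational $\beta$ and of type II$_\infty$ for rational $\beta\neq0$. On no separable unital C*-algebra can these two types be interchanged.

Our systems are classical spin chains in which each site acts as a thermometer. The partition function of a site is arranged so that, with high probability, the spin displays a close approximation to the true value of $\beta$, whatever its neighbours do. The reading at site $n+1$ then selects the Hamiltonian at site $n$. This Hamiltonian erases the thermal fluctuations of the $n$-th thermometer, which would otherwise affect the type, and replaces them by one step of a random walk adapted to the temperature just read.

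The paper is organized as follows. In Section~\ref{sec:necessary} we prove the necessary conditions, Propositions~\ref{pro:persist} and~\ref{pro:KMScont}, and we derive from continuity a semicontinuity property of flows of weights and the resulting restrictions on types, Proposition~\ref{pro:complexity}. In Section~\ref{sec:walks} we show that the flows of weights of a continuous family of factors are the boundaries of a continuous family of random walks, Proposition~\ref{pro:walks}. This is a version with parameters of a theorem of Adams, Elliott and Giordano \cite{EG,AEG}.

Section~\ref{sec:chains} collects the facts about KMS states of classical spin chains that we need. The main technical result is Theorem~\ref{thm:chain} in Section~\ref{sec:thermo}, which turns a continuous family of random walks into a single time evolution. Our main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:main}, together with its counterpart for systems with phase transitions, Theorem~\ref{thm:phases}.

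In Section~\ref{sec:types} we make the answer explicit at the level of types. Theorem~\ref{thm:partition} shows that the temperatures of type III, of type III$_1$, and of the types III$_\lambda$ with $0<\lambda<1$ form, respectively, a $G_\delta$, a $G_\delta$ and a $G_{\delta\sigma}$ set, and that nothing else is required of them. Theorem~\ref{thm:lambda} determines, in the absence of type III$_0$, exactly how $\lambda$ can depend on $\beta$.

\section{Persistence and continuity of KMS factors}\label{sec:necessary}

Throughout, C*-algebras are unital and separable, UHF algebras are infinite-dimensional, and factors are infinite-dimensional and have separable predual. A \emph{time evolution} is a point-norm continuous action of $\RR$ on a C*-algebra. We follow \cite{BR} for KMS states, and we say that a state $\varphi$ of $A$ \emph{generates} $M$ if $\pi_\varphi(A)''\cong M$. We write $\RR^\times=\RR\setminus\{0\}$. The letter $\Omega$ denotes a second countable locally compact Hausdorff space with a fixed compatible metric.

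By a \emph{flow} we mean an action of $\RR$ on an abelian von Neumann algebra. The \emph{flow of weights} of a factor $M$ is the dual action $\theta$ on the centre of the crossed product of $M$ by a modular group. It is ergodic. Its kernel $\Gamma(M)$ and its group of eigenvalues $T(M)$ satisfy $e^{ist}=1$ for $s\in\Gamma(M)$ and $t\in T(M)$, and they detect the type as follows \cite{Co73,CT}, \cite[Ch.~XII]{Ta}:
\begin{itemize}
\item $M$ is semifinite if and only if $T(M)=\RR$;
\item $M$ is of type III$_0$ if and only if $\Gamma(M)=\{0\}$ and $T(M)\neq\RR$;
\item $M$ is of type III$_\lambda$, $0<\lambda<1$, if and only if $\Gamma(M)=(\log\lambda)\ZZ$, and then $T(M)=(2\pi/\log\lambda)\ZZ$;
\item $M$ is of type III$_1$ if and only if $\Gamma(M)=\RR$, and then $T(M)=\{0\}$.
\end{itemize}
There is only one injective factor of type II$_1$, and injective factors of type II$_\infty$ or III are determined up to isomorphism by their flows of weights \cite{Co76,Kr,Ha}.

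The type I case of the first proposition is from \cite[Propositions~2.1 and~2.5]{BLT}, which build on \cite[Lemma~4.3]{CCM}. The same argument covers type II$_1$.

\begin{proposition}\label{pro:persist}
Let $\varphi$ be an extremal KMS$_\beta$ state of $(A,\sigma)$ with $\beta\neq0$, and let $M=\pi_\varphi(A)''$. If $M$ is of type I and $t\geq1$, or if $M$ is of type II$_1$ and $0<t\leq1$, then there is an extremal KMS$_{t\beta}$ state that generates $M$.
\end{proposition}
\begin{proof}
The state $\varphi$ extends to a faithful normal state of $M$ whose modular group extends $s\mapsto\sigma_{-\beta s}$. Write this state as $\Tr(\rho\,\cdot)$, so that the modular group is $\Ad\rho^{is}$. In both cases $\Tr(\rho^t)<\infty$: in the first because $\rho$ is bounded, and in the second because $\rho^t\leq1+\rho$. The faithful normal state $\Tr(\rho^t\,\cdot)/\Tr(\rho^t)$ has modular group $\Ad\rho^{its}$. Hence its restriction to $A$ is a KMS$_{t\beta}$ state. This state generates the factor $M$, so it is extremal.
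\end{proof}

\begin{definition}\label{def:cont}
A family of factors $(M_c)_{c\in\Omega}$ is \emph{continuous} if the $M_c$ can be represented on one separable Hilbert space $H$, with a common cyclic and separating unit vector $\xi$, in such a way that the following holds. For each $c$, the algebra $M_c$ is generated by the values at $c$ of the strong* continuous functions $x:\Omega\to\B(H)$ with $x(y)\in M_y$ for all $y$, and the same is true for the commutants $M_c'$.
\end{definition}

By the results of Haagerup and Winsl\o w on commutants and continuous selections \cite{HW1}, the last condition says that $c\mapsto M_c$ is continuous in the Effros--Mar\'echal topology. We shall only use the definition as stated.

\begin{proposition}\label{pro:KMScont}
Suppose that $\Omega$ has finite covering dimension, that $c\mapsto\beta_c\in\RR^\times$ is continuous, and that $c\mapsto\varphi_c$ is a weak* continuous family of extremal KMS$_{\beta_c}$ states of $(A,\sigma)$ generating factors $M_c$. Then $(M_c)_{c\in\Omega}$ is continuous.
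\end{proposition}
\begin{proof}
Let $(\pi_c,H_c,\xi_c)$ be the GNS triples. The sections $c\mapsto\pi_c(a)\xi_c$ define a separable continuous field of Hilbert spaces. The orthogonal complements of the vectors $\xi_c$ form such a field too, with infinite-dimensional fibres, and over a finite-dimensional paracompact base every field of this kind is trivial \cite{DD}. So we may assume that $H_c=H$ and $\xi_c=\xi$, and that each $c\mapsto\pi_c(a)\xi$ is norm continuous. The functions $c\mapsto\pi_c(a)$ are then strong* continuous.

For analytic $a\in A$, the formula $R_c(a)\pi_c(a')\xi=\pi_c(a'a)\xi$ defines an operator of norm at most $\|\sigma_{-i\beta_c/2}(a)\|$ with adjoint $R_c(\sigma_{i\beta_c}(a^*))$. By Tomita's theorem these operators generate $M_c'$. The function $c\mapsto R_c(a)$ and its adjoint are locally bounded and take the sections $\pi_c(a')\xi$ to continuous sections, so they are strongly continuous.
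\end{proof}

The rest of this section is in the spirit of \cite{HW1,HW2}, where continuity of modular groups and the topological complexity of classes of factors are studied. We include proofs of the statements that we need.

Fix a continuous family as in Definition~\ref{def:cont}, and let $\Delta_c$ be the modular operator of $(M_c,\xi)$. On $\K=L^2(\RR,H)$, the crossed product of $M_c$ by its modular group is generated by the operators
\begin{equation}\label{eq:gen1}
\zeta(r)\mapsto\Delta_c^{-ir}x\Delta_c^{ir}\zeta(r)\quad(x\in M_c),\qquad \zeta(r)\mapsto\zeta(r-t)\quad(t\in\RR),
\end{equation}
and its commutant is generated by the operators
\begin{equation}\label{eq:gen2}
\zeta(r)\mapsto x'\zeta(r)\quad(x'\in M_c'),\qquad \zeta(r)\mapsto\Delta_c^{it}\zeta(r+t)\quad(t\in\RR),
\end{equation}
see \cite[\S X.1]{Ta}. Let $\Z_c\subseteq\B(\K)$ be its centre. The dual action is the restriction of the action $\theta_s$ on $\B(\K)$ implemented by multiplication by $e^{-isr}$, which does not depend on $c$. For $\omega\in\B(\K)_*$ we put
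\[
s\cdot\omega=\omega\circ\theta_{-s},\qquad \|\omega\|_c=\big\|\,\omega|_{\Z_c}\big\|.
\]
We also fix a sequence $(\omega^j)$ that is norm dense in the set of normal states of $\B(\K)$. Every normal state of $\Z_c$ extends to a normal state of $\B(\K)$.

\begin{lemma}\label{lem:usc}
If $c_k\to c$ and the contractions $z_k\in\Z_{c_k}$ converge weakly to $z$, then $z\in\Z_c$. Consequently, $c\mapsto\|\omega\|_c$ is upper semicontinuous for every $\omega\in\B(\K)_*$.
\end{lemma}
\begin{proof}
Let $p_c$ be the real orthogonal projection onto the closure of $(M_c)_{sa}\xi$. The real orthogonal complement of this subspace is the closure of $i(M_c')_{sa}\xi$. Both subspaces contain a dense set of values of continuous sections, so $c\mapsto p_c$ is strongly continuous. By \cite{RvD}, the operator $R_c=p_c+ip_ci^{-1}$ is complex linear, $0\leq R_c\leq2$, neither $0$ nor $2$ is an eigenvalue, and $\Delta_c=(2-R_c)R_c^{-1}$. Hence $c\mapsto\Delta_c^{it}$ is strongly continuous for each $t$.

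By dominated convergence, the operators \eqref{eq:gen1} and \eqref{eq:gen2} are strong* continuous in $c$ when $x$ and $x'$ are functions as in Definition~\ref{def:cont}. The commutant of these operators is $\Z_c$, and the commutation relations pass to the weak limit $z$. The last assertion follows from the weak compactness of the unit ball.
\end{proof}

\begin{proposition}\label{pro:complexity}
Let $(M_c)_{c\in\Omega}$ be a continuous family of factors. Then
\begin{enumerate}
\item[(i)] $\{(c,t):t\in T(M_c)\}$ is an $F_\sigma$ subset of $\Omega\times\RR$;
\item[(ii)] the set where $M_c$ is of type III and the set where it is of type III$_1$ are $G_\delta$;
\item[(iii)] the set where $M_c$ is of type III$_\lambda$ for some $0<\lambda<1$ is $G_{\delta\sigma}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F_{j,m}$ be the set of pairs $(c,t)$ for which there is a contraction $z\in\Z_c$ with $|\omega^j(z)|\geq1/m$ and $\theta_s(z)=e^{ist}z$ for all $s$. These sets are closed by Lemma~\ref{lem:usc}, and their union is the set in (i). By Baire's theorem, the group $T(M_c)$ equals $\RR$ if and only if some $F_{j,m}$ contains $\{c\}\times I$ for a nondegenerate interval $I$ with rational endpoints. So the set where $M_c$ is semifinite is $F_\sigma$.

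The function $\psi(c,s)=\sum_j2^{-j}\|s\cdot\omega^j-\omega^j\|_c$ is upper semicontinuous in $c$ and continuous in $s$, and it vanishes exactly when $s\in\Gamma(M_c)$. Thus, for a compact interval $I$, the set
\[
G(I)=\{c:\Gamma(M_c)\cap I\neq\emptyset\}=\{c:\textstyle\inf_{s\in I}\psi(c,s)=0\}
\]
is $G_\delta$. The set of type III$_1$ is $\bigcap_kG([1/k,2/k])$, and the set in (iii) is obtained by removing it from $\bigcup_kG([1/k,k])$.
\end{proof}

\section{Flows of weights as boundaries of random walks}\label{sec:walks}

We shall describe flows by means of the random walks of Connes and Woods \cite{CW}. A \emph{walk} is a Markov process $(v_1,s_1,v_2,s_2,\ldots)$ in which the \emph{vertex} $v_n$ lies in a finite set $V_n$, the \emph{increment} $s_n$ takes finitely many real values, and the law of $(s_n,v_{n+1})$ given the past depends only on $v_n$. Let $p_n$ be the law of $v_n$. The transition operators
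\[
P_n:L_n\to L_{n+1},\qquad L_n=L^1(V_n\times\RR),
\]
describe the passage from $(v_n,u)$ to $(v_{n+1},u+s_n)$. At a vertex with $p_n(v)=0$ we may use any transition law into the support of $p_{n+1}$. Put $P_{k,n}=P_{n-1}\cdots P_k$, and let $E$ be the inductive limit of the Banach spaces $L_n$, so that the class of $F\in L_k$ has norm $\|[F]\|=\lim_n\|P_{k,n}F\|$.

The dual of $E$ is the space of bounded \emph{harmonic} sequences, those with
\[
h_n(v,u)=\EE[h_{n+1}(v_{n+1},u+s_n)\mid v_n=v].
\]
By martingale convergence, this space is identified with the algebra of bounded tail functions of the process $(v_n,u+s_1+\cdots+s_{n-1})$, where $u$ is distributed according to Lebesgue measure. This algebra, with the action of $\RR$ by translation in $u$, is the \emph{flow of the walk}. It is unchanged if we discard finitely many steps, add a constant to each $s_n$, or adjoin to each $v_n$ an independent coordinate on which the increments do not depend.

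To identify two flows it suffices to find an equivariant isometric isomorphism of their preduals that preserves the total mass. Indeed, its adjoint is a unital surjective isometry of commutative C*-algebras, and hence a *-isomorphism.

\begin{lemma}\label{lem:perturb}
Consider two walks with the same vertex sets, and let $\sum_n\varepsilon_n<\infty$. Suppose that for each $n$ the triples $(v_n,s_n,v_{n+1})$ and $(v_n',s_n',v_{n+1}')$ can be coupled so that, outside an event of probability $\varepsilon_n$, the vertices agree and $|s_n-s_n'|\leq\varepsilon_n$. Then the flows of the two walks are isomorphic.
\end{lemma}
\begin{proof}
Call $F\in L_n$ \emph{$C$-tame} for the first walk if $F_v=p_n(v)G_v$, where each $G_v$ is absolutely continuous and $\|G_v\|_1+\|dG_v/du\|_1\leq C$. The operators $P_n$ preserve this property, and the classes of tame elements are dense in $E$.

For such an $F$, the element $P_nF$ is the expectation of $G_{v_n}(\,\cdot-s_n)$ placed at the vertex $v_{n+1}$. The corresponding expectation for the second walk differs from $P_nF$ by at most $3C\varepsilon_n$, and from $P_n'F$ by at most $C\|p_n-p_n'\|_1\leq2C\varepsilon_n$. So $\|P_nF-P_n'F\|\leq5C\varepsilon_n$. Put $r_k=\sum_{n\geq k}\varepsilon_n$. It follows that for $C$-tame $F\in L_k$ the limit $\Theta[F]=\lim_n[P_{k,n}F]'$ exists in $E'$ and that
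\[
\|\Theta[F]-[F]'\|\leq5Cr_k.
\]
The map $\Theta$ extends to an equivariant, mass preserving contraction $E\to E'$. Define $\Theta':E'\to E$ in the same way.

If $F\in L_k$ is $C$-tame for the first walk, then $F\min(1,p_k'/p_k)$ is $C$-tame for the second and is within $2C\varepsilon_k$ of $F$. Hence $\|\Theta'\Theta[F]-[F]\|\leq14Cr_k$. Replacing $F$ by $P_{k,n}F$ and letting $n\to\infty$ gives $\Theta'\Theta=\mathrm{id}$. By symmetry $\Theta\Theta'=\mathrm{id}$.
\end{proof}

\begin{definition}
A \emph{continuous family of walks} over $\Omega$ consists of disjoint finite sets $V_n$, finitely supported probability measures $\mu_{v,w}$ on $\RR$ for $v\in V_n$ and $w\in V_{n+1}$, and continuous maps $c\mapsto p_n(\,\cdot\,;c)$ from $\Omega$ to the probability vectors on $V_n$. In the \emph{walk at $c$}, the vertices are independent with laws $p_n(\,\cdot\,;c)$, and given the vertices the increments are independent with laws $\mu_{v_n,v_{n+1}}$.
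\end{definition}

The next lemma supplies one step of such a walk. For a normal functional $m$ on a flow, and a measure or an integrable function $\mu$ on $\RR$, we write $\mu*m=\int s\cdot m\,d\mu(s)$.

\begin{lemma}\label{lem:step}
Let $(m_v)_{v\in V}$ be finitely many normal states of an ergodic flow $\Z$ with separable predual. Let $\mathcal F\subseteq L^1(V\times\RR)$ be finite and let $\varepsilon>0$. Then there are a finite set $W$, a probability vector $p$ on $W$, normal states $(\nu_w)_{w\in W}$, and finitely supported probability measures $\mu_{v,w}$ such that
\begin{enumerate}
\item[(i)] $\big\|m_v-\sum_wp(w)\,\mu_{v,w}*\nu_w\big\|<\varepsilon$ for all $v\in V$;
\item[(ii)] $\sum_wp(w)\big\|\sum_vF_v*\mu_{v,w}\big\|_1<\big\|\sum_vF_v*m_v\big\|+\varepsilon$ for all $F\in\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $T>0$ define an isometry $\iota:\Z_*\to L^1(\RR,\Z_*)$ by
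\[
(\iota m)(s)=(2T)^{-1}1_{[-T,T]}(s)\,(-s)\cdot m.
\]
Then $\int s\cdot(\iota m)(s)\,ds=m$, and the translate of $\iota m$ by $r$ differs from $\iota(r\cdot m)$ by at most $\min(2,|r|/T)\|m\|$. So, for $F\in\mathcal F$,
\begin{equation}\label{eq:folner}
\textstyle\big\|\sum_vF_v*\iota m_v\big\|\to\big\|\sum_vF_v*m_v\big\|\qquad\text{as }T\to\infty.
\end{equation}
Put $\bar m_v=\int(\iota m_v)(s)\,ds$ and fix $v_0\in V$. By ergodicity and the Hahn--Banach theorem, $m_v-m_{v_0}$ lies in the closed span of the elements $s\cdot m-m$. Hence $\|\bar m_v-\bar m_{v_0}\|\to0$ as $T\to\infty$.

Fix a large $T$ and a faithful normal state $\nu$. For a finite partition $(e_w)_{w\in W}$ of $1$ into nonzero projections, put $\nu_w=\nu(e_w\,\cdot)/\nu(e_w)$ and $g_{v,w}(s)=(\iota m_v)(s)(e_w)$. Along an increasing generating sequence of partitions, $\sum_wg_{v,w}\nu_w\to\iota m_v$ in $L^1(\RR,\Z_*)$, and so $\sum_wg_{v,w}*\nu_w\to m_v$. For every partition,
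\[
\textstyle\sum_w\big\|\sum_vF_v*g_{v,w}\big\|_1\leq\big\|\sum_vF_v*\iota m_v\big\|.
\]
In view of \eqref{eq:folner}, a fine partition gives (i) and (ii), with an error as small as we like, when $p(w)\mu_{v,w}$ is replaced by $g_{v,w}$.

Now put $p(w)=\bar m_{v_0}(e_w)$, and let $\mu_{v,w}$ be $g_{v,w}$ normalized to mass one, or $\delta_0$ if $g_{v,w}=0$. Then $\sum_w\|g_{v,w}-p(w)\mu_{v,w}\|\leq\|\bar m_v-\bar m_{v_0}\|$, so (i) and (ii) hold if $T$ was large enough. Finally, the actions on $L^1(\RR)$ and on $\Z_*$ are strongly continuous, so we may replace each $\mu_{v,w}$ by a nearby finitely supported probability measure.
\end{proof}

\begin{proposition}\label{pro:walks}
For every continuous family of factors $(M_c)_{c\in\Omega}$ there is a continuous family of walks over $\Omega$ whose flow at each $c$ is isomorphic to the flow of weights of $M_c$.
\end{proposition}
\begin{proof}
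Exhaust $\Omega$ by compact sets $\Omega_n$, each contained in the interior of the next. We construct the walks recursively, along with normal states $\omega_v$ of $\B(\K)$ for $v\in V_n$, starting from a one-point set $V_1$. Write $P^c_{k,n}$ for the transition operators at $c$, which are norm continuous in $c$. Put $\pi_nF=\sum_vF_v*\omega_v$ for $F\in L_n$, and once $V_k$ is known fix a dense sequence $(F_k^i)_i$ in $L_k$. We require the following for $c\in\Omega_n$.
\begin{enumerate}
\item[(a)] $\big\|\omega_v-\sum_wp_{n+1}(w;c)\,\mu_{v,w}*\omega_w\big\|_c<2^{-n}$ for $v\in V_n$.
\item[(b)] For $j\leq n$ there is $F\in L_{n+1}$ with $\|F\|\leq1$ and $\|\omega^j-\pi_{n+1}F\|_c<2^{-n}$.
\item[(c)] For $i,k\leq n$,
\[
\|P^c_{k,n+1}F_k^i\|\leq2^{-n}+\sup\big\{\|\pi_nP^y_{k,n}F_k^i\|_y:\dist(y,c)<1/n\big\}.
\]
\end{enumerate}
Suppose that $V_n$ and $p_n$ have been constructed. For each $y\in\Omega_n$ apply Lemma~\ref{lem:step} with $\varepsilon=2^{-n}$ to the flow $\Z_y$, the restrictions of the states $\omega_v$ and $\omega^1,\ldots,\omega^n$, and the elements $P^y_{k,n}F_k^i$ with $i,k\leq n$. This gives a set $W_y$, a probability vector $p^y$, measures $\mu_{v,w}$, and states that we extend to normal states $\omega_w$ of $\B(\K)$.

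With $p^y$ in place of $p_{n+1}(\,\cdot\,;c)$, conditions (a)--(c) hold for all $c$ in a neighbourhood $U_y$ of $y$. For (a) and (b) this follows from Lemma~\ref{lem:usc}, after we smooth the measures in the case of (b). For (c) it follows from the continuity of $c\mapsto P^c_{k,n}$. Choose a finite partition of unity $(\chi_y)$ on $\Omega_n$ subordinate to the sets $U_y$, and let $V_{n+1}$ be the disjoint union of the corresponding sets $W_y$. Put $p_{n+1}(w;c)=\chi_y(c)p^y(w)$ for $w\in W_y$, and extend $p_{n+1}$ continuously from $\Omega_n$ to $\Omega$. Then (b) is clear, and (a) and (c) hold by convexity.

Now fix $c$, and take $k$ so large that $c$ is an interior point of $\Omega_k$. By (a), for $y\in\Omega_k$, $F\in L_k$ and $n\geq k$, we have $\|\pi_{n+1}P^y_{k,n+1}F-\pi_nP^y_{k,n}F\|_y\leq2^{-n}\|F\|$, and hence
\begin{equation}\label{eq:cauchy}
\|\pi_nP^y_{k,n}F-\pi_kF\|_y\leq2^{1-k}\|F\|.
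\end{equation}
Thus $\Pi[F]=\lim_n(\pi_nP^c_{k,n}F)|_{\Z_c}$ defines an equivariant, mass preserving contraction from the inductive limit $E$ at $c$ to $(\Z_c)_*$. It has dense range by (b) and \eqref{eq:cauchy}. Combining (c), \eqref{eq:cauchy} and the upper semicontinuity of $y\mapsto\|\pi_kF\|_y$, we obtain
\[
\|[F]\|\leq\|\pi_kF\|_c+2^{1-k}\|F\|\leq\|\Pi[F]\|+2^{2-k}\|F\|,
\]
first for $F=F_k^i$ and then, by density, for all $F\in L_k$. Replacing $F$ by $P^c_{k,n}F$ and letting $n\to\infty$ shows that $\Pi$ is isometric.
\end{proof}

\section{KMS states of classical spin chains}\label{sec:chains}

The material in this section is standard, see \cite{Ki,Re}, and we present it in the form in which it will be used. Let $X_n$ be finite sets and let $A=\bigotimes_n\B(\ell^2(X_n))$. Write $A_n$ for the product of the first $n$ factors and $D_n$ for the diagonal of the $n$-th one. Given functions $\Phi_n:X_n\times X_{n+1}\to\RR$, put $H_n=\sum_{k\leq n}\Phi_k(x_k,x_{k+1})$. The formulas $\sigma_t=\Ad e^{itH_n}$ on the increasing subalgebras $A_n\otimes D_{n+1}$ are compatible and define a time evolution on $A$. We call it a \emph{nearest-neighbour} time evolution. No bound is imposed on $\sup_n\|\Phi_n\|$.

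Suppose that each $x\in X_n$ carries a \emph{label} $\ell(x)$ in a finite set $\Lambda_n$, and that $\Phi_n(x,x')$ depends on $x'$ only through its label. Define partition functions and probability kernels by $Z_1=1$ and
\begin{equation}\label{eq:kernel}
Z_{n+1}(\ell';\beta)=\sum_{x\in X_n}Z_n(\ell(x);\beta)e^{-\beta\Phi_n(x,\ell')},\qquad
Q_n^\beta(x\mid\ell')=\frac{Z_n(\ell(x);\beta)e^{-\beta\Phi_n(x,\ell')}}{Z_{n+1}(\ell';\beta)}.
\end{equation}
For a point of $X=\prod_nX_n$ we write $\ell_n=\ell(x_n)$. A \emph{Gibbs measure} at $\beta$ is a probability measure on $X$ under which, for every $n$, the law of $x_n$ given $(x_k)_{k>n}$ is $Q_n^\beta(\,\cdot\mid\ell_{n+1})$. Let $m$ be the product of the uniform measures on the sets $X_n$.

\begin{proposition}\label{pro:gibbs}
Composition with the diagonal conditional expectation is an affine homeomorphism from the Gibbs measures at $\beta$ onto the KMS$_\beta$ states. Let $\mu$ be an extremal Gibbs measure and let $M$ be the injective factor generated by the corresponding state. Then
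\begin{enumerate}
\item[(i)] $M$ is of type I if and only if $\mu$ has an atom, and $M$ is finite if and only if $\mu$ is equivalent to $m$;
\item[(ii)] the flow of weights of $M$ is the flow of the walk with vertices $\ell_n$ and increments $s_n=-\log Q_n^\beta(x_n\mid\ell_{n+1})$.
\end{enumerate}
\end{proposition}
\begin{proof}
A state is KMS$_\beta$ if and only if its restriction to each $A_n\otimes D_{n+1}$ is. This means that it factors through the diagonal and that, given $x_{n+1}$, the law of $(x_1,\ldots,x_n)$ is
\[
e^{-\beta H_n}/Z_{n+1}(\ell_{n+1};\beta)=\textstyle\prod_{k\leq n}Q_k^\beta(x_k\mid\ell_{k+1}).
\]
These conditions, for all $n$, are equivalent to the Gibbs property. Conditioning on a tail event preserves that property, so $\mu$ is trivial on tail events.

The factor $M$ is the von Neumann algebra of the tail equivalence relation on $(X,\mu)$ \cite{FM}. It is of type I exactly when $\mu$ is carried by one class, and it is finite exactly when $\mu$ is equivalent to an invariant probability measure, which must be $m$. This proves (i).

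The flow of weights is the translation action on the invariant functions of the skew product of the relation by its logarithmic Radon--Nikodym cocycle \cite{Kr,CT}. A function on $X\times\RR$ is invariant under changes of $x_1,\ldots,x_{n-1}$ exactly when it depends only on $(x_k)_{k\geq n}$ and $u+s_1+\cdots+s_{n-1}$. Given $\ell_n$, the past $(x_k)_{k<n}$ and the future $(x_k)_{k\geq n}$ are independent. So the conditional expectations of an invariant function given $(x_1,\ldots,x_{n-1},\ell_n,u)$ form a bounded harmonic sequence, and they converge to the function. Conversely, the limit of a bounded harmonic sequence is invariant. This proves (ii).
\end{proof}

\begin{remark}
With the opposite convention for the direction of the flow of weights, the increments in (ii) change sign. This is immaterial below, since the increments of any continuous family of walks may be negated.
\end{remark}

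\section{Spin chains that measure their own temperature}\label{sec:thermo}

Let $\RR=J_f\sqcup J_m\sqcup J_I$ be a partition in which $J_f$ is an interval containing $0$ and $tJ_I\subseteq J_I$ for all $t\geq1$. The three sets will be the finite, the intermediate and the type I regimes. The set $J_m$ is a union of at most two intervals. Either $J_m$ or $J_I$ may be empty, and $J_f$ may be $\{0\}$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:chain}
Let $b:\Omega\to J_m$ be a proper continuous surjection, and suppose given a continuous family of walks over $\Omega$. On every UHF algebra there is a nearest-neighbour time evolution with the following properties.
\begin{enumerate}
\item[(i)] For $\beta\in J_f$ there is a unique KMS$_\beta$ state, and it is of type II$_1$.
\item[(ii)] For $\beta\in J_I$ there is a unique KMS$_\beta$ state, and it is of type I$_\infty$.
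\item[(iii)] There is a weak* continuous map $c\mapsto\varphi_c$ on $\Omega$ that, for each $\beta\in J_m$, takes $b^{-1}(\beta)$ bijectively onto the set of extremal KMS$_\beta$ states. The state $\varphi_c$ generates an injective factor of type II$_\infty$ or III whose flow of weights is the flow of the walk at $c$.
\end{enumerate}
\end{theorem}

We first fix exhaustions. Choose increasing sequences of compact intervals $C_n\ni0$ with union $J_f$, and $R_n^\pm$, possibly empty, with union $J_I\cap\pm(0,\infty)$. Choose increasing compact sets $K_n\subseteq J_m$ such that each point of $J_m$ has a neighbourhood in $J_m$ contained in some $K_n$. Put
\[
\Sigma_n=C_n\cup K_n\cup R_n^+\cup R_n^-,\qquad Y_n=b^{-1}(K_n).
\]
Both sets are compact, and every real number lies in $\Sigma_n$ for all large $n$.

The chain is built one site at a time. At the beginning of step $n$ we have the previous sites, a number $\delta_n>0$, and a rule that will define $\Phi_{n-1}$ as soon as $\Lambda_n$ is chosen. We start with $\delta_1=1$. We now describe step $n$, omitting the index $n$ from auxiliary quantities.

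{\bf The free energy.}
Choose $\gamma_-<\alpha_-<0<\alpha_+<\gamma_+$ such that
\[
C_n\subseteq(\alpha_-,\alpha_+),\quad K_n\subseteq(\gamma_-,\alpha_-)\cup(\alpha_+,\gamma_+),\quad R_n^-\subseteq(-\infty,\gamma_-),\quad R_n^+\subseteq(\gamma_+,\infty).
\]
Let $g:\RR\to\RR$ be the continuous function that vanishes on $[\alpha_-,\alpha_+]$, has slope $2/(\gamma_\pm^2-\alpha_\pm^2)$ between $\alpha_\pm$ and $\gamma_\pm$, and is constant on each of the two remaining half-lines. Put
\[
f(a)=\int_0^ag,\qquad e(a)=1+f(a)-ag(a),\qquad D(\beta,a)=f(\beta)-f(a)-g(a)(\beta-a).
\]
Then $e(0)=1$, $e(\gamma_\pm)=0$, and $0<e<1$ on $K_n$. Since $g$ is nondecreasing, $D(\beta,a)\geq0$, with equality exactly when $g(\beta)=g(a)$. We shall repeatedly use the identity
\begin{equation}\label{eq:legendre}
e(a)+\beta g(a)=1+f(\beta)-D(\beta,a).
\end{equation}

{\bf The labels.}
A label will be $0$, $+$, $-$, or a pair $(v,y)\in V_n\times Y_n$. Its \emph{reading} is $a(0)=0$, $a(\pm)=\gamma_\pm$, or $a(v,y)=b(y)$. A label is \emph{accurate} for $\beta\in\Sigma_n$ in the following cases: $\beta\in C_n$ and the label is $0$; $\beta\in R_n^\pm$ and the label is $\pm$; $\beta\in K_n$ and the label is a pair $(v,y)$ with $|b(y)-\beta|\leq\delta_n$. By compactness there is $\kappa>0$ such that
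\begin{equation}\label{eq:kappa}
D(\beta,a(\ell))>\kappa\qquad\text{whenever $\beta\in\Sigma_n$ and $\ell$ is not accurate for $\beta$.}
\end{equation}
Choose $\eta>0$ such that $\eta<e(a)$ and $2\eta|\beta/a|<\kappa/4$ for all $a\in K_n$ and $\beta\in\Sigma_n$. Next choose a finite set $B_n\subseteq Y_n$ and a partition of unity $(\chi_y)_{y\in B_n}$ on $Y_n$ so fine that $\chi_y(c)>0$ implies
\begin{equation}\label{eq:mesh}
\dist(y,c)<\delta_n,\qquad|e(b(y))-e(b(c))|<\eta/2,\qquad\sup_{\beta\in\Sigma_n}|D(\beta,b(y))-D(\beta,b(c))|<\kappa/8.
\end{equation}
Put $\Lambda_n=\{0,+,-\}\cup(V_n\times B_n)$. For $c\in Y_n$, let $q_n(c)$ be the probability vector on $\Lambda_n$ that gives $(v,y)$ the weight
\[
q_n(v,y;c)=p_n(v;c)\chi_y(c).
\]
Since $b$ is surjective, for each $\beta\in\Sigma_n$ some $\ell\in\Lambda_n$ satisfies $D(\beta,a(\ell))<\kappa/8$. At this point $\Phi_{n-1}$ is defined, and hence so are the positive continuous functions $Z_n(\ell;\beta)$ of \eqref{eq:kernel}.

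{\bf The Hamiltonians.}
Let $d$ be a large integer, and let $X_n$ be a set with $d$ points. Assign each label $\ell\neq0$ to $\lfloor d^{e(a(\ell))}\rfloor$ points, and assign the label $0$ to the remaining $d-o(d)$ points. In particular, each of the labels $\pm$ is carried by a single point. The basic Hamiltonian is
\[
h_0(x)=-g(a(\ell(x)))\log d.
\]
For $a\in K_n$ put $N_n(a)=d^{e(a)-\eta}$. We modify $h_0$ for each $w\in V_{n+1}$ and $c\in Y_n$. Write $a=b(c)$. For $(v,y)\in V_n\times B_n$ and $s$ in the support of $\mu_{v,w}$, choose disjoint sets $X(v,y,s)$, consisting of points with label $(v,y)$, of cardinality
\[
\big\lfloor N_n(a)\,q_n(v,y;c)\,\mu_{v,w}(\{s\})\,e^s\big\rfloor.
\]
We call the points of these sets \emph{special} for $(w,c)$. By \eqref{eq:mesh} they make up a proportion $O(d^{-\eta/2})$ of the points with any given label. So for large $d$ the sets can be chosen, and they use at most half of the points with each label. Let $h_{w,c}=h_0$ away from the special points, and put
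\[
h_{w,c}(x)=-\Big(g(a)+\frac{2\eta}{a}\Big)\log d+\frac{s+\log Z_n((v,y);a)}{a}\qquad\text{for }x\in X(v,y,s).
\]
The rule for the interaction is that $\Phi_n(\,\cdot\,,\ell')=h_{w,c}$ if $\ell'\in\Lambda_{n+1}$ is a pair $(w,c)$ with $c\in Y_n$, and $\Phi_n(\,\cdot\,,\ell')=h_0$ for all other $\ell'$. For any of these Hamiltonians $h$, let $Q^\beta_h$ be the probability on $X_n$ proportional to the weights $Z_n(\ell(x);\beta)e^{-\beta h(x)}$.

\begin{lemma}\label{lem:site}
For every sufficiently large $d$ there is $\delta_{n+1}\in(0,\delta_n/2]$ such that the following hold.
\begin{enumerate}
\item[(a)] The label $0$ is carried by at least $(1-2^{-n})d$ points.
\item[(b)] If $\beta\in\Sigma_n$ and $h$ is $h_0$ or any $h_{w,c}$, then the points whose label is not accurate for $\beta$ have $Q_h^\beta$-probability less than $2^{-n}$.
\item[(c)] If $h=h_{w,c}$, $\beta\in K_n$ and $|\beta-b(c)|\leq\delta_{n+1}$, then $\max_xQ_h^\beta(x)<2^{-n}$,
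\[
\sum_{v,y,s}\big|Q_h^\beta(X(v,y,s))-q_n(v,y;c)\,\mu_{v,w}(\{s\})\big|<2^{-n},
\]
and $\big|-\log Q_h^\beta(x)-s-\log N_n(\beta)\big|<2^{-n}$ for $x\in X(v,y,s)$.
\item[(d)] If $c,c'\in Y_n$ and $\dist(c,c')\leq2\delta_{n+1}$, then $\|q_n(c)-q_n(c')\|_1<2^{-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. In what follows, the implied constants do not depend on $d$, $w$, $c$ or $\beta\in\Sigma_n$. By \eqref{eq:legendre}, the total weight of the nonspecial points with label $\ell$ is bounded above and below by constant multiples of
\begin{equation}\label{eq:class}
d^{\,1+f(\beta)-D(\beta,a(\ell))}.
\end{equation}
So the total weight of $X_n$ is at least a constant times $d^{1+f(\beta)-\kappa/8}$. By \eqref{eq:kappa}, the nonspecial points with inaccurate labels have weight $O(d^{1+f(\beta)-\kappa})$.

For $h=h_{w,c}$ and $a=b(c)$, the special points have total weight
\[
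O\big(d^{\,e(a)-\eta+\beta g(a)+2\eta\beta/a}\big)=O\big(d^{\,1+f(\beta)-D(\beta,a)+\kappa/4}\big).
\]
If one of them has an inaccurate label, then $D(\beta,a)>7\kappa/8$ by \eqref{eq:kappa} and \eqref{eq:mesh}. Hence in all cases the probability of an inaccurate label is $O(d^{-\kappa/2})$, which proves (b).

For (c), suppose first that $\beta=a=b(c)$. A point of $X(v,y,s)$ then has weight exactly $d^{ag(a)+2\eta}e^{-s}$, so the weight of $X(v,y,s)$ is
\[
d^{\,ag(a)+2\eta}\big(N_n(a)\,q_n(v,y;c)\,\mu_{v,w}(\{s\})+O(1)\big).
\]
As $d\to\infty$ we have $N_n(a)\to\infty$ uniformly on $K_n$. So the special points have total weight
\[
(1+o(1))\,d^{\,ag(a)+2\eta}N_n(a)=(1+o(1))\,d^{\,1+f(a)+\eta},
\]
whereas the others have weight $O(d^{1+f(a)})$ by \eqref{eq:class}. Thus $Q_h^a(x)=(1+o(1))e^{-s}/N_n(a)$ on $X(v,y,s)$. For large $d$ this gives the three estimates in (c) at $\beta=b(c)$, with $2^{-n-1}$ in place of $2^{-n}$.

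Now fix such a $d$. The Hamiltonians $h_{w,c}$ are uniformly bounded, so the functions $\beta\mapsto\log Q_h^\beta(x)$ are uniformly equicontinuous on $K_n$. Also $\log N_n$ and $q_n$ are uniformly continuous. Hence (c) and (d) hold for all small $\delta_{n+1}$.
\end{proof}

Write the given UHF algebra as an infinite tensor product of matrix algebras of size at least $2$. At step $n$ we take for $d$ the product of the sizes of sufficiently many of the next unused tensor factors. This completes the recursion and defines a nearest-neighbour time evolution on the given algebra.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Fix $\beta$. Gibbs measures at $\beta$ exist by compactness. Let $\mu$ be one of them. By Lemma~\ref{lem:site}(b), for large $n$ the label $\ell_n$ is accurate with probability at least $1-2^{-n}$. So almost surely $\ell_n$ is accurate for all large $n$. The law of $(x_1,\ldots,x_{n-1})$ is obtained from that of $\ell_n$ by a Markov kernel that does not depend on $\mu$. Therefore
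\begin{equation}\label{eq:unique}
\text{two Gibbs measures coincide if the $\ell^1$-distance between their laws of $\ell_n$ tends to $0$.}
\end{equation}
For $\beta\in J_f\cup J_I$ there is only one accurate label, so \eqref{eq:unique} gives uniqueness.

(i): Let $\beta\in J_f$. The events $\{\ell_k=0\text{ for all }k\geq n\}$ increase to a set of full measure for $\mu$, and also for $m$ by Lemma~\ref{lem:site}(a). On each of these events $\mu$ and $m$ are equivalent, because $Q_k^\beta(\,\cdot\mid0)$ is constant on the points with label $0$. So $\mu$ is equivalent to $m$, and the factor is of type II$_1$ by Proposition~\ref{pro:gibbs}(i).

(ii): Let $\beta\in J_I$. Almost surely $x_n$ is eventually the single point with the accurate label. So $\mu$ is atomic and the factor is of type I. It is infinite-dimensional because the UHF algebra is simple and infinite-dimensional.

(iii): Let $\beta\in J_m$. There is $n_0$, which can be chosen locally constant in $\beta$, such that for $n\geq n_0$ we have $\beta\in K_n$ and every accurate label $(w,c)\in\Lambda_{n+1}$ has $c\in Y_n$. Write $\ell_n=(v_n,c_n)$ when $\ell_n$ is a pair. For $n\geq n_0$, let $G_n$ be the event that $\ell_{n+1}$ is accurate and $x_n$ is special for it. By Lemma~\ref{lem:site}(b) and (c), $\mu(G_n)\geq1-2^{1-n}$. On $G_n$ we have $\chi_{c_n}(c_{n+1})>0$, and hence $\dist(c_n,c_{n+1})<\delta_n$. Almost surely $b(c_n)\to\beta$, so by properness the points $c_n$ stay in a compact set. Thus they converge almost surely to a point $c_\infty\in b^{-1}(\beta)$, and
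\begin{equation}\label{eq:close}
\mu\big(\ell_{n+1}\text{ is a pair and }\dist(c_{n+1},c_\infty)\leq2\delta_{n+1}\big)\geq1-2^{1-n}.
\end{equation}

Suppose that $c_\infty$ is almost surely equal to a given point $c\in b^{-1}(\beta)$. Then \eqref{eq:close} and Lemma~\ref{lem:site}(b)--(d) show that
\begin{equation}\label{eq:law}
\text{the law of $\ell_n$ is within $O(2^{-n})$ of $q_n(c)$,}
\end{equation}
with an absolute implied constant. By \eqref{eq:unique}, there is at most one Gibbs measure with $c_\infty=c$.

To see that there is one, choose for each large $N$ a label $(w,y)\in\Lambda_N$ with $\chi_y(c)>0$. It is accurate by \eqref{eq:kappa} and \eqref{eq:mesh}, and $\dist(y,c)<\delta_N$. Starting from this label, generate $x_{N-1},\ldots,x_1$ by means of the kernels $Q_k^\beta$. The argument above gives \eqref{eq:close}, with $c$ in place of $c_\infty$, for $n_0\leq n<N$. Any limit point of these laws as $N\to\infty$ is a Gibbs measure $\mu_c$ with $c_\infty=c$.

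Since $c_\infty$ is tail measurable, every extremal Gibbs measure is one of the $\mu_c$. Conversely, both components of a convex decomposition of $\mu_c$ satisfy $c_\infty=c$, so $\mu_c$ is extremal. By \eqref{eq:law}, the law of $(x_1,\ldots,x_{n-1})$ under $\mu_c$ is within $O(2^{-n})$ of a continuous function of $c$, for all $n$ beyond a locally uniform bound. Hence $c\mapsto\mu_c$ is continuous. Let $\varphi_c$ be the corresponding KMS state.

The measure $\mu_c$ has no atoms, by the first estimate in Lemma~\ref{lem:site}(c). It is singular with respect to $m$, since its labels are eventually different from $0$. So the factor of $\varphi_c$ is of type II$_\infty$ or III. By Proposition~\ref{pro:gibbs}(ii), its flow of weights is the flow of the walk with vertices $\ell_n$ and increments
\[
-\log Q_n^\beta(x_n\mid\ell_{n+1})-\log N_n(\beta),\qquad n\geq n_0.
\]
Compare this with the walk whose vertices $(v_n,y_n)$ are independent with laws $q_n(c)$ and whose increments have laws $\mu_{v_n,v_{n+1}}$. By \eqref{eq:close}, by \eqref{eq:law} at level $n+1$, and by Lemma~\ref{lem:site}(b)--(d), the two walks satisfy the hypothesis of Lemma~\ref{lem:perturb} with $\varepsilon_n=O(2^{-n})$. The second walk is the given walk at $c$ with independent coordinates $y_n$ adjoined. So all three walks have the same flow.
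\end{proof}

\section{Realization of families of injective factors}\label{sec:main}

We can now combine the necessary conditions with the construction. Say that an assignment of types to the points of $\RR^\times$ is \emph{persistent} if type I at $\beta$ implies type I at $t\beta$ for all $t\geq1$, and type II$_1$ at $\beta$ implies type II$_1$ at $t\beta$ for all $0<t\leq1$.

\begin{theorem}\label{thm:main}
Let $(M_\beta)_{\beta\in\RR^\times}$ be a family of injective factors and let $U$ be a UHF algebra. The following are equivalent.
\begin{enumerate}
\item[(i)] Some time evolution on some separable unital C*-algebra has, for each $\beta\neq0$, a unique KMS$_\beta$ state, and this state generates $M_\beta$.
\item[(ii)] Some nearest-neighbour time evolution on $U$ has this property.
\item[(iii)] The family $(M_\beta)$ is continuous and its types are persistent.
\end{enumerate}
\end{theorem}
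\begin{proof}
Clearly (ii) implies (i). Assume (i). A weak* limit of KMS$_{\beta_k}$ states with $\beta_k\to\beta$ is a KMS$_\beta$ state \cite[\S5.3.1]{BR}. By uniqueness and compactness, the KMS$_\beta$ state therefore depends continuously on $\beta$. Now (iii) follows from Propositions~\ref{pro:persist} and~\ref{pro:KMScont}.

Assume (iii). Let $J_I$ be the set where $M_\beta$ is of type I, let $J_f$ consist of $0$ and the points where $M_\beta$ is of type II$_1$, and let $J_m$ be the remainder. By persistence this is a partition as in Section~\ref{sec:thermo}. Apply Proposition~\ref{pro:walks} to the restriction of the family to $\Omega=J_m$, and then Theorem~\ref{thm:chain} with $b$ the identity. The resulting time evolution on $U$ has a unique KMS$_\beta$ state for every $\beta$. For $\beta\in J_m$, this state generates an injective factor of type II$_\infty$ or III with the same flow of weights as $M_\beta$. For the other $\beta\neq0$, it generates an injective factor of the same type I$_\infty$ or II$_1$ as $M_\beta$. In each case the classification of injective factors identifies it with $M_\beta$.
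\end{proof}

\begin{remark}
Injectivity is used only in the last sentence of the proof. So every system with unique KMS states that generate infinite-dimensional factors, on an algebra that need not be nuclear, has a counterpart on $U$ with the same types and the same flows of weights at all temperatures. Also, constant families are continuous, so any injective factor can be generated at all $\beta\neq0$ simultaneously.
\end{remark}

Theorem~\ref{thm:chain} also allows several pure phases at each temperature.

\begin{theorem}\label{thm:phases}
Suppose that $\Omega$ has finite covering dimension, and let $b:\Omega\to\RR^\times$ be a proper continuous surjection. Let $(M_c)_{c\in\Omega}$ be a family of injective factors of type II$_\infty$ or III, and let $U$ be a UHF algebra. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a time evolution on $U$ and a homeomorphism $c\mapsto(\varphi_c,b(c))$ of $\Omega$ onto
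\[
\{(\varphi,\beta):\beta\neq0\text{ and $\varphi$ is an extremal KMS$_\beta$ state}\}
\]
such that $\varphi_c$ generates $M_c$ for every $c$.
\item[(ii)] The family $(M_c)$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{pro:KMScont} shows that (i) implies (ii). For the converse, apply Proposition~\ref{pro:walks} and then Theorem~\ref{thm:chain} with $J_f=\{0\}$ and $J_I=\emptyset$. The map $c\mapsto(\varphi_c,b(c))$ is continuous and injective, and it is proper because $b$ is. Hence it is a homeomorphism onto its image. The factors are identified by their flows of weights, as before.
\end{proof}

\section{Prescribing the type}\label{sec:types}

In this section we turn Theorem~\ref{thm:main} into explicit conditions on types. A \emph{type function} assigns to each $\beta\in\RR^\times$ one of the types I$_\infty$, II$_1$, II$_\infty$, or III$_\lambda$ with $0\leq\lambda\leq1$. We say that it \emph{occurs} if some time evolution on a separable unital C*-algebra has, for each $\beta\neq0$, a unique KMS$_\beta$ state, and this state has the assigned type. By Section~\ref{sec:necessary}, a type function that occurs is persistent and satisfies the conclusions of Proposition~\ref{pro:complexity}. All the examples below are produced by Theorem~\ref{thm:chain}, so they exist on every UHF algebra.

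We need a supply of continuous families of walks. The two criteria in the next lemma are versions of classical ones for infinite tensor products \cite{AW,Co73}; see also \cite[\S2.3]{BV}.

\begin{lemma}\label{lem:switch}
Let $(r_i,O_i)_{i\geq1}$ be a sequence of pairs consisting of a number $r_i>0$ and an open set $O_i\subseteq\Omega$. Call $i$ \emph{active} at $c$ if $c\in O_i$. There is a continuous family of walks over $\Omega$ whose flow at each $c$ has the following properties.
\begin{enumerate}
\item[(i)] A number $t$ is an eigenvalue if and only if $\sum_{i\text{ active}}|1-e^{ir_it}|^2<\infty$.
\item[(ii)] If every neighbourhood of $s$ contains $r_i$ for infinitely many active $i$, then $s$ is in the kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
The indicator function of $O_i$ is the pointwise sum of a series of continuous functions with values in $[0,1]$. Enumerate the terms of all these series as $g_1,g_2,\ldots$, and put $\rho_n=r_i$ if $g_n$ belongs to the $i$-th series. Take $V_n=\{0,1\}$, $p_n(1;c)=g_n(c)/2$, and $\mu_{v,w}=\delta_{v\rho_n}$. The walk at $c$ has independent increments $s_n\in\{0,\rho_n\}$. After averaging over the vertex, harmonic sequences become bounded sequences of functions on $\RR$ with $h_n(u)=\EE\,h_{n+1}(u+s_n)$. Put $\epsilon_n=p_n(0;c)p_n(1;c)$, which lies between $g_n(c)/4$ and $g_n(c)/2$.

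An eigenfunction with eigenvalue $t$ has the form $h_n(u)=a_ne^{itu}$ with $a_n=a_{n+1}\EE e^{its_n}$. A nonzero bounded solution exists if and only if $\prod_{n\geq k}|\EE e^{its_n}|>0$ for some $k$. Since $1-|\EE e^{its_n}|^2=\epsilon_n|1-e^{i\rho_nt}|^2$, this proves (i).

For (ii), smoothing by convolution reduces us to showing that a uniformly Lipschitz harmonic sequence $(h_n)$ is invariant under translation by $s$. Fix $k$ and $u$, and put $S_n=u+s_k+\cdots+s_{n-1}$. The bounded martingale $h_n(S_n)$ has orthogonal increments, so
\[
\sum_n\epsilon_n\,\EE\,|h_{n+1}(S_n+\rho_n)-h_{n+1}(S_n)|^2<\infty.
\]
By hypothesis, the sum of the $\epsilon_n$ with $\rho_n$ in any given neighbourhood of $s$ diverges. So along a subsequence we have $\rho_n\to s$ and the expectations above tend to $0$. The harmonic sequence $\tilde h_n=h_n(\,\cdot+s)-h_n$ then satisfies $\EE|\tilde h_{n+1}(S_n)|\to0$ along this subsequence. The event $s_n=0$ is independent of $S_n$ and has probability at least $1/2$, so
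\[
\tfrac12|\tilde h_k(u)|\leq\tfrac12\EE|\tilde h_n(S_n)|\leq\EE|\tilde h_{n+1}(S_{n+1})-\tilde h_n(S_n)|+\EE|\tilde h_{n+1}(S_n)|.
\]
The first term on the right tends to $0$ by martingale convergence. Hence $\tilde h_k(u)=0$.
\end{proof}

We first treat the types III$_\lambda$ with $0<\lambda<1$ as a single class.

\begin{theorem}\label{thm:partition}
Let $\RR^\times$ be partitioned into six sets $S_{\mathrm I}$, $S_f$, $S_\infty$, $S_0$, $S_*$ and $S_1$, some of which may be empty. There is a type function that occurs and takes on these sets the values I$_\infty$, II$_1$, II$_\infty$, III$_0$, III$_\lambda$ with $0<\lambda<1$, and III$_1$, respectively, if and only if
\begin{enumerate}
\item[(i)] $tS_{\mathrm I}\subseteq S_{\mathrm I}$ for $t\geq1$, and $tS_f\subseteq S_f$ for $0<t\leq1$;
\item[(ii)] $S_0\cup S_*\cup S_1$ and $S_1$ are $G_\delta$ sets;
\item[(iii)] $S_*$ is a $G_{\delta\sigma}$ set.
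\end{enumerate}
\end{theorem}
\begin{proof}
Necessity has already been noted. For sufficiency, put $J_I=S_{\mathrm I}$ and $J_f=S_f\cup\{0\}$, and let $\Omega=J_m$ be the remainder. Write $S_*=\bigcup_{k\geq1}P_k$ with each $P_k$ a $G_\delta$ set. Choose open subsets of $\Omega$, decreasing in $n$, such that
\[
S_0\cup S_*\cup S_1=\bigcap_nO_n,\qquad S_1=\bigcap_nO_n',\qquad P_k=\bigcap_nO_{k,n}.
\]
By taking intersections we may assume that $O_n'\subseteq O_n$ and $O_{k,n}\subseteq O_{k+n}$. Apply Lemma~\ref{lem:switch} to the pairs
\[
(n!,O_n),\qquad(1,O_n'),\qquad(\sqrt2,O_n'),\qquad(k!,O_{k,n})\qquad(k,n\geq1),
\]
and then Theorem~\ref{thm:chain} with $b$ the identity. Let $M_\beta$ be the resulting factor at $\beta\in J_m$.

If $\beta\in S_\infty$, then only finitely many pairs are active. So $T(M_\beta)=\RR$ and $M_\beta$ is of type II$_\infty$. If $\beta\in S_1$, then $\Gamma(M_\beta)$ contains $1$ and $\sqrt2$, so $M_\beta$ is of type III$_1$.

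If $\beta\in S_*$, let $k$ be the least index with $\beta\in P_k$. Infinitely many active numbers are equal to $k!$, and all but finitely many are multiples of $k!$. So $k!\in\Gamma(M_\beta)$ and $2\pi/k!\in T(M_\beta)$, which forces $\Gamma(M_\beta)=k!\,\ZZ$.

Finally, let $\beta\in S_0$. For every $k$, all but finitely many active numbers are multiples of $k!$. So $T(M_\beta)\supseteq2\pi\QQ$ and $\Gamma(M_\beta)=\{0\}$. All the pairs $(n!,O_n)$ are active, and $\int_0^{2\pi}|1-e^{in!t}|^2\,dt=4\pi$. By dominated convergence there is a $t$ for which $|1-e^{in!t}|$ does not tend to $0$. Hence $T(M_\beta)\neq\RR$, and $M_\beta$ is of type III$_0$.
\end{proof}

Next we prescribe the parameter $\lambda$. If a type function $\tau$ does not take the value III$_0$, then it determines closed subgroups of $\RR$:
\[
T_\tau(\beta)=\begin{cases}\RR&\text{if $\tau(\beta)$ is I$_\infty$, II$_1$ or II$_\infty$},\\
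(2\pi/\log\lambda)\ZZ&\text{if $\tau(\beta)$ is III$_\lambda$ with }0<\lambda<1,\\
\{0\}&\text{if $\tau(\beta)$ is III$_1$}.\end{cases}
\]

\begin{theorem}\label{thm:lambda}
A type function $\tau$ that does not take the value III$_0$ occurs if and only if it is persistent and $\mathcal T=\{(\beta,t):t\in T_\tau(\beta)\}$ is an $F_\sigma$ subset of $\RR^\times\times\RR$.
\end{theorem}
\begin{proof}
Only sufficiency remains to be proved. Define $J_I$, $J_f$ and $\Omega=J_m$ from $\tau$ as before. Write $\mathcal T$ as an increasing union of compact sets $\mathcal T_n\subseteq\RR^\times\times[-n,n]$. For each $n$ and each $r$ in the grid $I_n=\{j/(n2^n):1\leq j\leq n^22^n\}$, put
\[
O_{n,r}=\{\beta\in\Omega:|1-e^{irt}|<2^{1-n}\text{ whenever }(\beta,t)\in\mathcal T_n\}.
\]
This set is open because $\mathcal T_n$ is compact. Apply Lemma~\ref{lem:switch} to the pairs $(r,O_{n,r})$, and then Theorem~\ref{thm:chain}. Let $M_\beta$ be the resulting factor at $\beta\in J_m$.

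If $t\in T_\tau(\beta)$, then $(\beta,t)\in\mathcal T_n$ for all large $n$. For these $n$, the active pairs with $r\in I_n$ contribute at most $n^22^n4^{1-n}$ to the series in Lemma~\ref{lem:switch}(i). Hence $T(M_\beta)\supseteq T_\tau(\beta)$.

If $s>0$ annihilates $T_\tau(\beta)$ and $n\geq s$, choose $r\in I_n$ within $1/(n2^n)$ of $s$. For $(\beta,t)\in\mathcal T_n$ we have $|1-e^{irt}|\leq n|r-s|\leq2^{-n}$, so $(r,O_{n,r})$ is active. By Lemma~\ref{lem:switch}(ii), $\Gamma(M_\beta)$ contains the annihilator of $T_\tau(\beta)$.

Since $\Gamma(M_\beta)$ annihilates $T(M_\beta)$, the two inclusions show that $\Gamma(M_\beta)$ is exactly the annihilator of $T_\tau(\beta)$, and that $M_\beta$ is semifinite when $T_\tau(\beta)=\RR$. So $M_\beta$ has type $\tau(\beta)$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(i)] For every continuous $\lambda:\RR^\times\to(0,1]$, the type function III$_{\lambda(\beta)}$ occurs.
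\item[(ii)] Type III$_1$ at the irrationals and type II$_\infty$ at the nonzero rationals occurs. The function with these two types interchanged does not.
\item[(iii)] Type III$_{1/2}$ at the irrationals and type III$_{1/4}$ at the nonzero rationals occurs. The function with these two types interchanged does not.
\item[(iv)] If $\lambda:\RR^\times\to(0,1)$ is monotone on an interval and its discontinuities are dense there, then the type function III$_{\lambda(\beta)}$ does not occur.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), and in the first halves of (ii) and (iii), the set $\mathcal T$ is a countable union of $\sigma$-compact sets. In the second halves of (ii) and (iii), the line $t=\pi/\log2$ meets $\mathcal T$ in the irrationals, which are not $F_\sigma$.

For (iv), put $t(\beta)=2\pi/|\log\lambda(\beta)|$ and pass to a subinterval on which $\sup t<2\inf t$. If $\mathcal T$ were $F_\sigma$, then by Baire's theorem some closed subset of $\mathcal T$ would contain $(\beta,t(\beta))$ for a set of $\beta$ that is dense in a smaller open interval. At every point $\beta$ of that interval, both one-sided limits of $t$ would lie in $t(\beta)\ZZ$ and hence be equal to $t(\beta)$. This contradicts the density of the discontinuities.
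\end{proof}

\begin{remark}
For type functions that take the value III$_0$ and also prescribe $\lambda$ elsewhere, Theorem~\ref{thm:main} and the remark after it still give a necessary and sufficient condition: the function must be persistent and must be the type function of a continuous family of factors. In that generality we do not have a reformulation as explicit as those in Theorems~\ref{thm:partition} and~\ref{thm:lambda}. We have also not considered systems whose extremal KMS states fail to form a closed set.
\end{remark}

\end{document}
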